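# Tight Trade-offs Between Competitive Ratio and Regret in Smoothed Online Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For smoothed online convex optimization on an interval, Andrew et al. gave a ρ-competitive algorithm with regret O(T/ρ + ρ). We determine the optimal trade-off in their model. For G-Lipschitz costs the optimal regret is Θ(√T + (τ−ρ)₊²T), where τ is explicit and equals G+1 for G ≥ 2. When both metrics allow lookahead, we give, in every d-dimensional normed space, a strictly (d+1)-competitive algorithm that pays only O(T^{1/3}) more than any prescribed online algorithm. The best previous overhead was O(√(T log T)), and the exponent 1/3 is optimal on the line. When neither metric allows lookahead, the optimal ratio on the line is τ, and the optimal regret at that ratio is Θ(√(T log T)).

## 1. Introduction

### 1.1 Setting

Let $F\subset\mathbb R^d$ be compact and convex, with diameter $D>0$ in a norm $\|\cdot\|$. An algorithm starts at $x_0\in F$. In round $t$ it sees a continuous convex $f_t:F\to[0,\infty)$ and chooses $x_t\in F$. Following [1], we charge the same trajectory with or without lookahead:

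$$C_1=\sum_{t\le T}\big(f_t(x_t)+\|x_t-x_{t-1}\|\big),\qquad C_0^\beta=\sum_{t\le T}\big(f_t(x_{t-1})+\beta\|x_t-x_{t-1}\|\big),$$

where $\beta\in[0,1]$. The benchmarks, with $u_0=x_0$, are

$$\mathrm{OPT}^\theta=\min_{u_1,\dots,u_T\in F}\sum_{t\le T}\big(f_t(u_t)+\theta\|u_t-u_{t-1}\|\big),\qquad \mathrm{STAT}=\min_{u\in F}\sum_{t\le T}f_t(u).$$

Fix the unfairness parameter $\alpha\ge1$ and write $\mathrm{OPT}=\mathrm{OPT}^\alpha$. The usual competitive ratio has $\alpha=1$.

An algorithm is *ρ-competitive for a cost C* if $C\le\rho\,\mathrm{OPT}+K$, with $K\ge 0$ independent of $T$ and of the input. It is *strictly* ρ-competitive if $K=0$. Its *regret for C* is the worst case of $C-\mathrm{STAT}$. The quantities $R_0,R_0',R_1'$ of [1] are the regrets for $C_0^0,C_0^1,C_1$, up to the cost of one move.

All costs are convex in the trajectory, so a randomized algorithm can be replaced by its mean. Our upper bounds are therefore deterministic, and they do not use $T$. Our lower bounds hold for all large $T$, even for randomized algorithms that know $T$.

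### 1.2 Previous results

Andrew et al. [1, Theorem 7] treat $d=1$ with bounded gradients. For $\alpha=1$ they obtain ratio $1+\theta$ for $C_1$ together with regret $O(T/\theta+\theta)$ for $C_0^1$. Their impossibility result [1, Theorem 2] excludes ratio ρ with sublinear regret by using slopes of about $30\rho$. It does not determine what is possible for a fixed Lipschitz constant.

For $C_1$ alone and $\alpha=1$, the optimal ratio on the line is 2 [1, 2, 3]. Sellke's functional Steiner point has ratio $d+1$ in every norm [4] (see also [5]). Christianson [6] proves an $\Omega(d)$ lower bound for convex body chasing in every norm.

Expert algorithms can combine two algorithms while losing a factor $1+\varepsilon$ [7]. Daniely and Mansour [8], building on Kapralov and Panigrahy [9], avoid this loss. They pay $O(1)$ more than one algorithm and $O(\sqrt{T\log T})$ more than the other. Zhang, He, Jiang and Lu [10] prove the same bounds for $C_1$ with arbitrary convex costs.

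For $G$-Lipschitz costs, $C_1$ and $C_0^1$ are within a factor $G+1$ of each other. These tools therefore already make *some* $G$-dependent ratio compatible with sublinear regret. They do not identify the threshold, the regret below it, or the least overhead at the optimal ratio.

### 1.3 New results

For $m>0$, let $h_m$ be the piecewise linear function on $[0,\infty)$ with $h_m(j)=j/(j+m)$ at the integers. Define

$$\tau_\beta=1\big/h_{1+2\beta/G}(2\alpha/G).$$

Thus $\tau_\beta=(G+\beta)/\alpha$ if $G\ge2\alpha$, and $\tau_\beta=1+(G+2\beta)/(2\alpha)$ if $2\alpha/G$ is an integer.

**Theorem 1 (the model of [1, Theorems 2 and 7]).** Let $d=1$, let the costs be $G$-Lipschitz, and assume $G+2\beta>2$ (automatic for $\beta=1$). No algorithm has ratio below $1+1/\alpha$ for $C_1$. For every $\rho\ge1+1/\alpha$, the optimal regret for $C_0^\beta$ among algorithms that are ρ-competitive for $C_1$ is

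$$\Theta\big(\sqrt T+(\tau_\beta-\rho)_+^2\,T\big).$$

The implied constants do not depend on ρ, and the upper bound is attained with strict competitiveness.

For $\alpha=1$, $\beta=0$ and every $G>0$, sublinear regret is possible if and only if $\rho\ge\max\{2,G\}$.

**Theorem 2 (lookahead in both metrics).** Allow any dimension, any norm, and costs with no Lipschitz bound. For every online algorithm $B$ there is an algorithm with

$$C_1\le\Big(1+\frac d\alpha\Big)\mathrm{OPT}\qquad\text{and}\qquad C_1\le C_1(B)+100\,\alpha^{4/3}D\,\big(d(T+1)\big)^{1/3}.$$

In particular, this ratio is compatible with regret $O(\sqrt T)$ for $C_1$.

For $d=1$, the ratio and the regret order are both optimal. Moreover, every $(1+1/\alpha)$-competitive algorithm has worst-case overhead $\Omega(T^{1/3})$, even if $B$ just stays at the midpoint of $F$.

Taking $B$ to be lookahead SAder [10] in Euclidean space preserves its $O(\sqrt{T(1+P_T)})$ dynamic regret, where $P_T$ is the comparator's path length. No extra $\sqrt{T\log T}$ term appears.

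**Theorem 3 (lookahead in neither metric).** Let $d=1$ and let the costs be $G$-Lipschitz. The optimal competitive ratio for $C_0^1$ is $\tau_1$. Among algorithms that are ρ-competitive for $C_0^1$, the optimal regret for $C_0^1$ is $\Theta(\sqrt{T\log T})$ if $\rho=\tau_1$, and $\Theta(\sqrt T)$ for fixed $\rho>\tau_1$.

**Theorem 4 (the model of [1] in higher dimensions).** For $G$-Lipschitz costs in any norm, some algorithm is strictly $(1+(G+1)d/\alpha)$-competitive for $C_1$ and has regret $O(\sqrt T)$ for $C_0^1$. On $[-1,1]^d$ with $d\ge2$ and the $\ell_p$ norm, any ratio below $(G+1)(d-1)^{1-1/p}/\alpha$ forces regret $\Omega(T)$.

For $\ell_\infty$ and fixed α, this determines the threshold up to a factor $1+O(1/d)$. We do not determine it for other norms.

**A correction.** Theorem 4 of [1] asserts that a constant ratio and sublinear regret, both for $C_1$, are incompatible. Theorem 2 shows that this is false; for a known horizon, so does [8] applied to two states. The proof in [1] counts regret only on the segments of its case (a), but the segments of its case (b) can have negative regret.

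**Method.** We show that the functional Steiner point undershoots its usual cost bound by a quadratic amount in every round. We then switch between it and $B$ at a random barrier whose switching cost is covered by this slack. The one-dimensional lower bounds all come from one family of persistent random walks.

## 2. Work functions

In Sections 2–4, translate so that $x_0=0$, and assume $\min_F f_t=0$. This loses nothing: subtracting the minima lowers all costs and benchmarks equally, and all our ratios are at least 1. For $d=1$ we take the norm to be $|\cdot|$. We write $\nu(\chi)=\int\chi\,d\nu$.

Fix $\theta>0$ and let $V=\{v:\|v\|_*\le\theta\}$. Set $W_0(x)=\theta\|x\|$ and

$$W_t(x)=\min_{u\in F}\{W_{t-1}(u)+f_t(u)+\theta\|x-u\|\},\qquad \phi_t(v)=\min_{x\in F}\{W_t(x)-\langle v,x\rangle\}.$$

The function $\phi_t$ is concave and $D$-Lipschitz on the whole dual space. For $v\in V$ we have $\phi_0(v)=0$ and

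$$\phi_t(v)=\min_{u\in F}\{W_{t-1}(u)+f_t(u)-\langle v,u\rangle\}.\tag{1}$$

Put $\Delta_t=\phi_t-\phi_{t-1}$. On $V$ we have $0\le\Delta_t\le2\theta D$. For the upper bound, take $u$ in (1) to minimize $f_t$, and use that $W_{t-1}-\langle v,\cdot\rangle$ is $2\theta$-Lipschitz.

Since $\phi_T(0)=\mathrm{OPT}^\theta$, every symmetric probability measure ν on $V$ satisfies

$$\mathrm{OPT}^\theta-\theta D\le\sum_{t\le T}\nu(\Delta_t)=\nu(\phi_T)\le\mathrm{OPT}^\theta.\tag{2}$$

Let λ be the uniform probability measure on $V$. Let μ be the cone measure on $\partial V$, that is, $d\mu=\langle v,\mathbf n\rangle\,dS/(d\operatorname{vol}V)$ with $\mathbf n$ the outer Euclidean unit normal. Since $\langle v,\mathbf n\rangle=\theta\|\mathbf n\|$, the divergence theorem gives, for Lipschitz χ,

$$\|\lambda(\nabla\chi)\|\le(d/\theta)\,\mu(|\chi|).\tag{3}$$

The *functional Steiner point algorithm* $S^\theta$ of [4] plays $x_t=-\lambda(\nabla\phi_t)$. For almost every $v\in V$, the minimizer in (1) is $-\nabla\phi_t(v)$, so $x_t\in F$. On the line, $S^\theta$ is the mean of the algorithm RBG of [1].

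Part (i) below, and part (ii) without the quadratic term, are the bounds underlying [1, 4]. The smoothing step in (ii) is the standard one for perturbed-leader algorithms [11].

**Lemma 5.** The algorithm $S^\theta$ satisfies:

(i) $\|x_t-x_{t-1}\|\le(d/\theta)\,\mu(\Delta_t)$.

(ii) $f_t(x_t)+\dfrac{\theta}{2dD}\|x_t-x_{t-1}\|^2\le\lambda(\Delta_t)$.

(iii) Suppose $d=1$, $f_t$ is $G$-Lipschitz, and $\theta=jG/2$ for an integer $j\ge1$. Let ν be uniform on the points $v_i=-\theta+iG$, $0\le i\le j$. Then $f_t(x_{t-1})\le\frac{j+1}{j}\,\nu(\Delta_t)$.

*Proof.* (i) Apply (3) to $\Delta_t$.

(ii) Let $u$ be the minimizer in (1). For any δ we have $W_{t-1}(u)\ge\phi_{t-1}(v+\delta)+\langle v+\delta,u\rangle$. Hence

$$\phi_t(v)\ge\phi_{t-1}(v+\delta)+\langle\delta,u\rangle+f_t(u).$$

Put $\bar\phi(\delta)=\lambda(\phi_{t-1}(\cdot+\delta))$. Averaging over $v$ and using Jensen's inequality gives

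$$\lambda(\phi_t)\ge\bar\phi(\delta)+\langle\delta,x_t\rangle+f_t(x_t).$$

We have $\nabla\bar\phi(0)=-x_{t-1}$. Applying (3) to $\phi_{t-1}(\cdot+\delta)-\phi_{t-1}$ gives $\|\nabla\bar\phi(\delta)-\nabla\bar\phi(0)\|\le(dD/\theta)\|\delta\|_*$. Therefore

$$\lambda(\Delta_t)\ge f_t(x_t)+\langle\delta,x_t-x_{t-1}\rangle-\frac{dD}{2\theta}\|\delta\|_*^2 .$$

Maximize over δ.

(iii) Write $\phi=\phi_{t-1}$ and $x=x_{t-1}=(\phi(v_0)-\phi(v_j))/(jG)$. Let $g\in[-G,G]$ be a subgradient of $f_t$ at $x$, and suppose $g\ge0$. For $1\le i\le j$, (1) and concavity give

$$\Delta_t(v_i)\ge f_t(x)-gx+\phi(v_i-g)-\phi(v_i)\ge f_t(x)-gx+\frac gG\big(\phi(v_{i-1})-\phi(v_i)\big).$$

The right sides sum to $jf_t(x)$, and $\Delta_t(v_0)\ge0$. If $g<0$, argue symmetrically with $0\le i<j$. ∎

A *clock* is a uniformly bounded sequence $o_t\ge0$, computable online, with $\sum_{t\le T}o_t\le\mathrm{OPT}$ for all $T$. Given a clock, an algorithm has *rate r for C* if its cost in round $t$ is at most $re_t$, where for all $T$

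$$\sum_{t\le T}e_t\le\mathrm{OPT},\qquad\Big|\sum_{t\le T}(e_t-o_t)\Big|=O(1).$$

Rate $r$ implies strict $r$-competitiveness.

**Lemma 6.** Let the costs be $G$-Lipschitz.

(a) For $d=1$, there are a clock and an algorithm with rate $\tau_\beta$ for $C_0^\beta$ and rate $r$ for $C_1$. Here $r<\tau_\beta$ if $G+2\beta>2$, and $r=\tau_\beta$ if $G+2\beta=2$.

(b) For any $d$, with the clock $\mu(\Delta_t)$, the algorithm $S^\alpha$ has rate $1+d/\alpha$ for $C_1$ and rate $1+(G+1)d/\alpha$ for $C_0^1$.

*Proof.* Part (b) follows from (2), Lemma 5(i,ii), and $f_t(x_{t-1})\le f_t(x_t)+G\|x_t-x_{t-1}\|$.

For (a), put $m=1+2\beta/G$ and $n=2\alpha/G$. Write $n=\sum_jw_j\,j$ as a convex combination of $\lfloor n\rfloor$ and $\lceil n\rceil$. From now on omit the term $j=0$ if it occurs. The function $\theta\mapsto\mathrm{OPT}^\theta$ is nonnegative and is a minimum of affine functions, so

$$\sum_jw_j\,\mathrm{OPT}^{jG/2}\le\mathrm{OPT}.\tag{4}$$

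Let $\Delta^j_t$ and $\mu_j$ refer to $\theta=jG/2$. By Lemma 5 there are symmetric probability measures $\nu_j,\nu_j'$ such that the round costs of $S^{jG/2}$ are at most

$$\frac{j+m}{j}\,\nu_j(\Delta_t^j)\ \text{ for }C_0^\beta,\qquad\frac{j+2/G}{j}\,\nu'_j(\Delta_t^j)\ \text{ for }C_1.$$

Average these algorithms with weights $\tau_\beta w_j\,j/(j+m)$, which sum to 1. The resulting round costs are at most $\tau_\beta\sum_jw_j\nu_j(\Delta_t^j)$ and $r\sum_jw_j\nu_j'(\Delta_t^j)$, where

$$r=\tau_\beta\max_j\frac{j+2/G}{j+m}.$$

Use the clock $\sum_jw_j\mu_j(\Delta^j_t)$, and apply (2) and (4). ∎

## 3. Switching at a random barrier

The scheme below is in the spirit of [8, 9] and of lazy randomized expert algorithms [12]. The new ingredient is the barrier of Lemma 8(a).

Let $A,B$ be deterministic online algorithms, and let $a_t,b_t\in[0,L]$ be computable once $f_t$ is known. Define

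$$z_0=0,\qquad z_t=(z_{t-1}+a_t-b_t)_+.$$

A *barrier* is a random sequence $0\le U_0\le U_1\le\cdots$, drawn in advance. Time $t$ is *high* if $z_t>U_t$ and *low* otherwise. The combined algorithm stands at $A$'s point at low times and at $B$'s point at high times.

Let $p_t=\Pr(t\text{ is low})$ and $q_t=1-p_t$. We allow $a_t$ to depend on $p_{t-1}$, but neither $a_t$ nor $b_t$ may depend on the realized barrier. An *entry* is a high time preceded by a low time. Let $N$ be the number of entries up to $T$, and put

$$\Gamma=\sum_{t\le T,\ t\text{ high}}(U_t-U_{t-1}).$$

**Lemma 7.** Fix one of our costs $C$. Suppose that in each round $t$:

- $A$ pays at most $a_t-\ell_t+\psi_t-\psi_{t-1}$, where $\ell_t\in\mathbb R$, $\psi_0=0$ and $|\psi_t|\le L$;
- $B$ pays at most $b_t$;
- the combined algorithm pays at most $L$.

Then the combined algorithm satisfies

$$\mathbb E\,C\le\min\Big\{\sum a_t,\ \sum b_t+\mathbb EU_T\Big\}+\psi_T-\sum p_{t-1}\ell_t+\mathbb E[6LN-\Gamma].$$

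*Proof.* Call round $t$ an $A$-round if time $t-1$ is low, and a $B$-round otherwise. The combined algorithm pays what the corresponding algorithm pays, except in at most $2N$ rounds where the status changes. The $B$-rounds form at most $N$ intervals, so the increments of ψ over the $A$-rounds sum to at most $\psi_T+2LN$. Thus

$$C\le\sum_{t\le T} a_t+\sum_{B\text{-rounds}}(b_t-a_t)-\sum_{A\text{-rounds}}\ell_t+\psi_T+4LN.$$

Let $[s,e]\subseteq[1,T]$ be a maximal run of high times. On it $z_t>0$, and $z_s\le U_{s-1}+L$. Hence

$$\sum_{t=s+1}^e(b_t-a_t)=z_s-z_e\le L-(U_e-U_{s-1})-(z_e-U_e).$$

The only other $B$-round belonging to this run is $e+1$, which contributes at most $L$. Summing over runs,

$$\sum_{B\text{-rounds}}(b_t-a_t)\le2LN-\Gamma-(z_T-U_T)_+.$$

Finally $\sum a_t\le\sum b_t+z_T$, so

$$\sum a_t-(z_T-U_T)_+\le\min\Big\{\sum a_t,\ \sum b_t+U_T\Big\}.$$

Take expectations. ∎

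**Lemma 8.** (a) Let $c>0$, and let $\sigma_t>0$ satisfy $\sigma_t^3-\sigma_{t-1}^3\ge108L^2/c$. There is a barrier such that, on every input,

$$U_T\le3\sigma_T,\qquad\mathbb EN\le2L\sum_{t\le T}\sigma_t^{-1},\qquad\mathbb E[6LN-\Gamma]\le c\sum_{t\le T}p_{t-1}a_t^2.$$

(b) There is a barrier with $U_T=O(L\sqrt{T\log T})$ and $\mathbb E[6LN-\Gamma]\le O(L)$ on every input.

*Proof.* Let $\pi_t$ be the probability that $t$ is an entry.

(a) Take $U_t=\sigma_t(1+\xi)$, where $\Pr(\xi\le x)=\sin^2x$ on $[0,\pi/2]$. Let $\omega_t$ be $z_t/\sigma_t-1$ clipped to $[0,\pi/2]$. Almost surely, $t$ is high exactly when $\xi<\omega_t$, so $q_t=\sin^2\omega_t$.

Since σ increases, $\omega_t-\omega_{t-1}\le a_t/\sigma_t$. If $\omega_t\le\omega_{t-1}$ then $\pi_t=0$. Otherwise

$$\pi_t=\int_{\omega_{t-1}}^{\omega_t}2\sin x\cos x\,dx\le\frac{2a_t}{\sigma_t}\sqrt{p_{t-1}q_t}.$$

This gives the bound on $\mathbb EN$. By the AM–GM inequality,

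$$6L\pi_t\le c\,p_{t-1}a_t^2+\frac{36L^2}{c\,\sigma_t^2}\,q_t\le c\,p_{t-1}a_t^2+q_t(\sigma_t-\sigma_{t-1}).$$

The last step uses $3\sigma_t^2(\sigma_t-\sigma_{t-1})\ge\sigma_t^3-\sigma_{t-1}^3$. Now sum over $t$ and use $\mathbb E\Gamma\ge\sum q_t(\sigma_t-\sigma_{t-1})$.

(b) Let ξ be exponential with mean 1, and put

$$l_t=\log(t+8),\qquad\sigma_t=5L\sqrt{(t+8)/l_t},\qquad U_t=\sigma_t\max\{l_t,\,3l_t-\xi\}.$$

For $u\ge8$ we have $(u/\log u)'\ge1/(2\log u)$. So $\sigma_t^2-\sigma_{t-1}^2\ge25L^2/(2l_t)$, and

$$U_t-U_{t-1}\ge l_t(\sigma_t-\sigma_{t-1})\ge6L^2/\sigma_t.$$

An entry at $t$ requires $z_t-L\le U_t<z_t$. When $\xi\le2l_t$, this means $x<\xi\le x+L/\sigma_t$, where $x=3l_t-z_t/\sigma_t$. That interval has probability at most $(L/\sigma_t)\Pr(\xi>x)$. Also $\Pr(\xi>x)\le q_t+\Pr(\xi>2l_t)$, and $\Pr(\xi>2l_t)=(t+8)^{-2}$. Therefore

$$\pi_t\le Lq_t/\sigma_t+2(t+8)^{-2}.$$

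Multiply by $6L$ and sum. ∎

## 4. Upper bounds

### 4.1 Theorem 2

Modify $B$ as follows. Whenever its point $y_t$ has $f_t(y_t)>2D$, play a minimizer of $f_t$ instead. Each replacement saves more than $2D$ and adds at most $2D$ of movement. So $C_1(B)$ does not increase, and the round costs $b_t$ are now at most $3D$.

Take $A=S^\alpha$, with movement $M_t$ in round $t$. Put

$$o_t=\mu(\Delta_t),\quad w_t=\min\{D,\,d\,o_t/\alpha\},\quad a_t=o_t+w_t,\quad\psi_t=\lambda(\phi_t)-\mu(\phi_t).$$

Then $M_t\le w_t$ by Lemma 5(i), and $|\psi_t|\le\alpha D$ by (2). Since $o_t\le2\alpha D$, we also have $a_t\le3\alpha w_t$.

By Lemma 5(ii), $A$ pays at most $a_t-\ell_t+\psi_t-\psi_{t-1}$, where

$$\ell_t=(w_t-M_t)+\frac{M_t^2}{2dD}\ \ge\ \frac{w_t^2}{4dD}\ \ge\ c\,a_t^2,\qquad c=\frac1{36\alpha^2dD}.$$

The first inequality uses $w_t^2\le2D(w_t-M_t)+2M_t^2$.

At the points of both algorithms $f_t\le2\alpha D$, so Lemma 7 applies with $L=3\alpha D$. Use Lemma 8(a) with $\sigma_t=(108L^2(t+1)/c)^{1/3}$. The last two terms in Lemma 7 then have a nonpositive sum, which leaves

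$$\mathbb E\,C_1\le\min\Big\{\sum a_t,\ C_1(B)+3\sigma_T\Big\}+\psi_T.$$

By (2),

$$\sum a_t+\psi_T\le\lambda(\phi_T)+(d/\alpha)\mu(\phi_T)\le(1+d/\alpha)\mathrm{OPT}.$$

Also $3\sigma_T+\alpha D\le100\alpha^{4/3}D(d(T+1))^{1/3}$. This proves both inequalities.

For static regret, let $B$ be the standard proximal algorithm: $y_t$ minimizes $f_t(y)+\frac{\sqrt t}2|y-y_{t-1}|_2^2$ over $F$. By strong convexity, for all $u\in F$,

$$f_t(y_t)+\tfrac{\sqrt t}2|y_t-y_{t-1}|_2^2\le f_t(u)+\tfrac{\sqrt t}2\big(|u-y_{t-1}|_2^2-|u-y_t|_2^2\big).$$

Moreover $\|y_t-y_{t-1}\|\le\frac{\sqrt t}2|y_t-y_{t-1}|_2^2+O(t^{-1/2})$. Summing gives $C_1(B)\le\mathrm{STAT}+O(\sqrt T)$. ∎

### 4.2 Lipschitz costs

**Proposition 9.** Let the costs be $G$-Lipschitz. Suppose $A$ has rate $r$ for $C$ and rate $r'$ for $C'$, with the same clock.

(a) If $\gamma>0$ and $r+2\gamma\le\rho\le1/\gamma$, some algorithm is strictly ρ-competitive for $C$ and has regret $O(\sqrt T+(r'-\rho)_+^2T)$ for $C'$. The constant may depend on γ but not on ρ.

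(b) Some algorithm is $\max\{r,r'\}$-competitive for $C$ and has regret $O(\sqrt{T\log T})$ for $C'$.

*Proof.* Let $B$ be online gradient descent with step sizes $t^{-1/2}$, and put

$$b_t=f_t(y_{t-1})+(G+1)\|y_t-y_{t-1}\|.$$

This bounds each kind of round cost of $B$. By [13] and $\|y_t-y_{t-1}\|=O(t^{-1/2})$, we have $\sum b_t\le\mathrm{STAT}+O(\sqrt T)$.

For $C$, set $\psi_t=r\sum_{i\le t}(e_i-o_i)$. Then $A$ pays at most $ro_t+\psi_t-\psi_{t-1}$, and

$$\rho\sum o_t+\psi_T\le\rho\,\mathrm{OPT}\qquad\text{for all }\rho\ge r.\tag{5}$$

Define the potential for $C'$ in the same way. Every round cost is at most $(G+1)D$, so Lemma 7 applies below with a constant $L$.

(a) Take $a_t=(\rho+\gamma p_{t-1})o_t$. Choose a constant $c>0$ such that $ca_t^2\le\gamma o_t$ always holds. Use Lemma 8(a) with $\sigma_t=(108L^2/c)^{1/3}\sqrt{t+1}$.

For $C$ we have $\ell_t=a_t-ro_t\ge2\gamma o_t$. Hence, by (5),

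$$\mathbb E\,C\le\rho\sum o_t+\psi_T+(\gamma-2\gamma+\gamma)\sum p_{t-1}o_t\le\rho\,\mathrm{OPT}.$$

For $C'$ we have $\ell_t=a_t-r'o_t$, and

$$-p_{t-1}\ell_t=p_{t-1}(r'-\rho-\gamma p_{t-1})\,o_t\le\frac{(r'-\rho)_+^2}{4\gamma}\,o_t.$$

Since $U_T$ and $\mathbb EN$ are $O(\sqrt T)$ and $\Gamma\ge 0$, Lemma 7 gives the regret bound.

(b) Take $a_t=\max\{r,r'\}\,o_t$ and $\ell_t=0$. Apply Lemmas 7 and 8(b), and (5). ∎

**Upper bound in Theorem 1.** Write $\tau=\tau_\beta$, and take $r<\tau$ from Lemma 6(a).

- For $(r+\tau)/2\le\rho\le\tau$, apply Proposition 9(a) with $\gamma=\min\{(\tau-r)/4,\,1/\tau\}$.
- For $\rho>\tau$, use the algorithm for $\rho=\tau$.
- For $1+1/\alpha\le\rho<(r+\tau)/2$, use $S^\alpha$. Its regret is $O(T)=O((\tau-\rho)^2T)$.

If $\alpha=1$, $\beta=0$ and $G\le2$, regard the costs as 2-Lipschitz. Lemma 6(a) and Proposition 9(b) then give ratio 2 with sublinear regret.

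**Upper bounds in Theorem 3.** Apply Lemma 6(a) and both parts of Proposition 9, with $C=C'=C_0^1$ and $r=r'=\tau_1$.

**Upper bound in Theorem 4.** Apply Lemma 6(b) and Proposition 9(a) with $\rho=r'=1+(G+1)d/\alpha$.

## 5. Lower bounds

### 5.1 A persistent random walk

For $d=1$, translate and rescale space and costs so that $F=[-\frac12,\frac12]$. This preserves Lipschitz constants.

Fix $g\in(0,G]$ and $m>0$. Let $s_0$ be a uniform sign. In each round, independently, let $s_t=-s_{t-1}$ with probability $q=1/(m+1)$, and $s_t=s_{t-1}$ otherwise. Put

$$f_t(x)=g\big(\tfrac12+s_tx\big),\qquad n=2\alpha/g,\qquad y=g(m-1)/2.$$

The midpoint shows that $\mathrm{STAT}\le gT/2$. The $O(1)$ terms below are uniform for bounded $g$ and $|y|$.

**Lemma 10.** For any algorithm, let $M=\mathbb E\sum|x_t-x_{t-1}|$ and $X=-\mathbb E\sum s_t(x_t-x_{t-1})$, so that $|X|\le M$. Then

$$\mathbb E\,C_0^\beta=\tfrac{gT}2-yX+\beta M+O(1),\qquad\mathbb E\,C_1=\tfrac{gT}2-(y+g)X+M+O(1).$$

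*Proof.* Put $\kappa=(m-1)/(m+1)$ and $c_t=\mathbb E[s_tx_t]$. Then $\mathbb E[s_tx_{t-1}]=\kappa c_{t-1}$, so

$$X=-(1-\kappa)\sum_{t\le T}c_{t-1}-(c_T-c_0).$$

Since $g\kappa/(1-\kappa)=y$, we get $\mathbb E\sum f_t(x_{t-1})=gT/2-y(X+c_T-c_0)$. Replacing $x_{t-1}$ by $x_t$ subtracts a further $gX$. ∎

**Lemma 11.** We have $\mathbb E\,\mathrm{OPT}\le\frac{gT}2h_m(n)+O(1)$, with equality if $0\le y\le1$. Also $\operatorname{Var}\mathrm{OPT}\le\alpha^2(qT+1)$.

*Proof.* Let $k=\lceil n\rceil$, and let $z_t$ be $z_{t-1}+s_t$ clipped to $\{0,\dots,k\}$. Consider the Markov chain $(z_{t-1},s_t)$. Give weight $m$ to the states $(k,+)$ and $(0,-)$, and weight 1 to the other $2k$ states. These weights are stationary, because the balance equations are

$$q+(1-q)=1,\qquad(1+m)q=1,\qquad(1+m)(1-q)=m.$$

Choose the auxiliary variable $z_0$ so that the chain is stationary. Call round $t$ a *move* if $z_t\ne z_{t-1}$. This has probability $k/(k+m)=h_m(k)$.

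Cut the path into excursions at its visits to $\{0,k\}$. A *crossing* is an excursion from one end to the other. Within an excursion, $z_t+s_t(m-1)/2$ is a martingale. By optional stopping, an excursion that starts with a move is a crossing with probability $m/(k+m-1)$. So a crossing starts in a given round with probability

$$\frac1{k+m}\cdot\frac m{k+m-1}=h_m(k)-h_m(k-1).$$

Let the offline player sit at $-\frac12$ during excursions that end at $k$, and at $+\frac12$ during those that end at 0. It pays $g$ for each step directed away from that end. An excursion with $l$ moves therefore costs $gl/2$ if it returns to its starting end, and $g(l-k)/2+\alpha$ if it is a crossing. The incomplete first and last excursions each cost at most $g(l+k)/2+\alpha=gl/2+O(1)$. Since $\alpha=gn/2$,

$$\mathrm{OPT}\le\tfrac g2\big(\#\text{moves}-(k-n)\,\#\text{crossings}\big)+O(1).$$

Taking expectations proves the upper bound.

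If $0\le y\le 1$, apply Lemma 6(a) with $(G,\beta)=(g,y)$. It gives an algorithm with $h_m(n)\,C_0^y\le\mathrm{OPT}$. By Lemma 10, $\mathbb E\,C_0^y\ge gT/2-O(1)$, which proves equality.

Changing one flip indicator, or $s_0$, negates a suffix of the signs. Negating the same suffix of an offline path shows that OPT changes by at most α. The Efron–Stein inequality gives the variance bound. ∎

We use three choices of parameters.

**(I)** Take $m=1$ and $g=\min\{G,1\}$. Every cost has expectation at least $gT/2-O(1)$, while $\mathrm{STAT}=gT/2-\frac g2|\sum s_t|$. So every regret is $\Omega(\sqrt T)$.

**(II)** Take $g\le\min\{G,\frac12\}$ with $n$ an integer, and $m=2/g-1$. Then $y+g=1$, so $\mathbb E\,C_1\ge gT/2-O(1)$. Also $h_m(n)=2\alpha/(2\alpha+2-g)$. Letting $g\to0$ excludes every ratio below $1+1/\alpha$ for $C_1$.

**(III)** Take $g=G$ and $m=1+2/G$. Then $y=1$, so $\mathbb E\,C_0^1\ge GT/2-O(1)$. Also $h_m(n)=1/\tau_1$. This excludes every ratio below $\tau_1$ for $C_0^1$.

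### 5.2 Theorem 1

Write $\tau=\tau_\beta$ and suppose $\varepsilon=\tau-\rho>0$. Take

$$g=G,\qquad m=1+\frac{2\beta}G-\frac{\varepsilon}{2\tau^2}\ \ge\ \frac12.$$

Then $\beta-y=G\varepsilon/(4\tau^2)$ and $3G/4\le y+G\le G+1$. Since $h_m(n)$ is 1-Lipschitz in $m$, we have $\rho h_m(n)\le1-\varepsilon/(2\tau)$.

For a ρ-competitive algorithm, Lemmas 10 and 11 give

$$\frac{GT}2-(y+G)X\le\Big(1-\frac\varepsilon{2\tau}\Big)\frac{GT}2+O(1).$$

Hence $X\ge\Omega(\varepsilon T)-O(1)$. By Lemma 10, the expected regret for $C_0^\beta$ is at least

$$(\beta-y)X-O(1)\ \ge\ \Omega(\varepsilon^2T)-O(1).$$

Together with (I) and (II), this completes Theorem 1. ∎

### 5.3 Theorems 2 and 3

At the optimal ratio an algorithm has little expected slack, so it cannot exploit upward fluctuations of OPT. An analogous obstruction is known for expert algorithms with constant regret to a fixed benchmark [14].

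**Lemma 12.** In cases (II) and (III) there are constants $c,\Lambda>0$, independent of $T$ and, in (II), of $g$, with the following property. Whenever $\Lambda\le u\le c\sqrt{gT}$,

$$\Pr\Big(\mathrm{OPT}\ge\tfrac{gT}2h_m(n)+cu\sqrt{gT}\Big)\ge\tfrac14e^{-\Lambda u^2}.$$

*Proof.* In both cases $m$, $n$ and $1/q$ are $\Theta(1/g)$, and $m$ is at least a constant greater than 1. Put $\eta=u/\sqrt{gT}$ and $m'=(1-\eta)m$. For small $c$ we have $m'\ge1$, so the corresponding $y'$ lies in $[0,1]$.

On $[m',m]$, the derivative of $h_{\cdot}(n)$ in its subscript is at most $-n/(n+1+m)^2$. Hence $h_{m'}(n)-h_m(n)=\Omega(\eta)$.

Let $\Pr'$ be the law with parameter $m'$. By Lemma 11, under $\Pr'$ the mean of OPT is at least $\frac{gT}2h_m(n)+\Omega(u\sqrt{gT})-O(1)$, and its variance is $O(gT)$. For small $c$ and large Λ, Chebyshev's inequality shows that the event $E$ in the statement has $\Pr'(E)\ge\frac12$.

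The new flip probability satisfies $q'-q=O(\eta q)$. So the likelihood ratio has second moment

$$\Big(1+\frac{(q'-q)^2}{q(1-q)}\Big)^T\le e^{O(u^2)}.$$

By Cauchy–Schwarz, $\Pr'(E)^2\le\Pr(E)\,e^{O(u^2)}$. ∎

Take $(C,\rho)=(C_1,1+1/\alpha)$ in case (II), and $(C,\rho)=(C_0^1,\tau_1)$ in case (III). In both cases $\rho h_m(n)\ge1$.

Suppose that on every input in the support, the algorithm's cost, averaged over its coins, satisfies both $C\le\rho\,\mathrm{OPT}+K$ and $C\le gT/2+R$. Then $Z=\rho\,\mathrm{OPT}+K-C$ is nonnegative. On the event of Lemma 12 it is at least $cu\sqrt{gT}-R$. Therefore

$$R\ge cu\sqrt{gT}-4e^{\Lambda u^2}\,\mathbb EZ,\qquad\text{where}\quad\mathbb EZ\le\big(\rho h_m(n)-1\big)\tfrac{gT}2+O(1).\tag{6}$$

In case (III), $\mathbb EZ=O(1)$. Taking $u^2=(\log T)/(4\Lambda)$ gives $R=\Omega(\sqrt{T\log T})$. Since $\mathrm{STAT}\le gT/2$, this bounds the regret from below. With (I) and (III), Theorem 3 follows.

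In case (II), $\rho h_m(n)-1\le g$, so $\mathbb EZ\le g^2T+O(1)$. Take $u=\Lambda$ and $g=(1+o(1))\,\delta T^{-1/3}$ with $n$ an integer. Then (6) gives

$$R\ge(c_1\sqrt\delta-c_2\delta^2)\,T^{1/3}-O(1),$$

with $c_1,c_2>0$ independent of δ. For a small constant δ this is $\Omega(T^{1/3})$. The algorithm that moves to the midpoint and stays there pays at most $gT/2+\frac12$. With (I) and (II), Theorem 2 follows. ∎

### 5.4 Theorem 4

We adapt the hypercube construction of Friedman and Linial [15], using the last coordinate to make the origin a good static point.

Fix $y\in(0,1)$ and a large integer $H$. Put $\varepsilon=H^{-2}$, $\varepsilon'=\varepsilon/(1+1/H)$ and $J=\lceil1/G\rceil$.

The input is a sequence of *epochs*, padded at the end with zero functions. An epoch resets counters $c_1,\dots,c_{d-1}$ to 0 and performs $H$ *sweeps*. A sweep has one *block* for each $i<d$. In block $i$, draw a fresh uniform sign $s$ and set

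$$\chi(x)=\frac{\big(\varepsilon-s(x^{(i)}-c_i\,x^{(d)})\big)_+}{1+1/H},$$

where $x^{(i)}$ is the $i$-th coordinate. This function is 1-Lipschitz because $|c_i|\le1/H$. Present $G\chi$ once and then $(y/J)\chi$ for $J$ rounds. Finally add $\varepsilon s$ to $c_i$.

Suppose there are $Q=\Theta(T)$ blocks. The origin shows that $\mathrm{STAT}\le(G+y)\varepsilon'Q$.

An offline player can spend each sweep at $(c_1,\dots,c_{d-1},1)$, using the counter values at the end of that sweep. It pays only for movement. Including the resets,

$$\mathbb E\,\mathrm{OPT}\le\frac{\alpha\varepsilon Q}{d-1}\Big((d-1)^{1/p}+\frac d{\sqrt H}\Big)+O(1).$$

The algorithm's point $x$ at the start of a block is independent of $s$, so $\mathbb E\chi(x)\ge\varepsilon'$. Within the block, its value of χ falls by at most the distance it moves. If $M$ is its expected total movement, then

$$\mathbb E\,C_1\ge(G+y)(\varepsilon'Q-M),\qquad\mathbb E\,C_0^1\ge(G+y)\varepsilon'Q+(1-y)M.$$

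Let $\rho<(G+1)(d-1)^{1-1/p}/\alpha$. For $y$ close to 1 and $H$ large, ρ-competitiveness and the first inequality force $M=\Omega(Q)$. The second inequality then gives expected regret at least $(1-y)M=\Omega(T)$. ∎
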